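\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\sslash}{/\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
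\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\title[Regularity via Invariant Differential Operators]
{Regularity of Complex Symmetric Pairs via Invariant Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 22E45; Secondary 14L24, 17C40, 43A85}
\keywords{complex symmetric pair, regularity, moment ideal, Albert algebra,
Capelli operator}

\begin{document}
\begin{abstract}
We give a short proof of the theorem of Li--Xiao--Yu and Ge that
symmetric pairs of connected complex reductive groups are regular, and
that their canonical central covers are Gelfand--Kazhdan pairs. Both
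assertions follow from one algebraic statement: inner automorphisms
commuting with the involution act trivially on the quantum Hamiltonian
reduction of the isotropy representation. For split and classical pairs
this can be read off from symbols. For EVII, a calculation in the Albert
algebra leaves at most one odd class. That class vanishes, since a
Casimir operator would act on it both by $-36$ and by $-81/2$. The proof
uses no classification of nilpotent orbits, no homogeneity theorem, and
no machine computation.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\theta$ be an algebraic involution of a connected complex reductive
group $G$, with fixed subgroup $H$ and eigenspace decomposition
$\fg=\fh\oplus\fp$. Van Dijk \cite{vD} conjectured that
\[
 \dim\Hom_H(\pi^\infty,\C)\leq1
\]
for all irreducible unitary representations $\pi$ of $G$. Aizenbud and
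Gourevitch \cite{AG} reduced this to a condition on tempered
distributions. Put $\bar\fp=\fp/\fp^H$ and let $\Gamma\subset\bar\fp$ be
the null cone. The pair is \emph{regular} if, for every admissible
$g\in G$,
\begin{equation}\label{eq:regularity}
 \cS^*(\bar\fp\setminus\Gamma)^H\subset
 \cS^*(\bar\fp\setminus\Gamma)^{\Ad g}
 \quad\Longrightarrow\quad
 \cS^*(\bar\fp)^H\subset\cS^*(\bar\fp)^{\Ad g};
\end{equation}
see \cite[Definitions~7.4.1--7.4.2]{AG}. Of the requirements on an
admissible element we need only one, that $\Ad g$ commute with $\theta$.

Many classical pairs were shown to be regular in \cite{AG,AG10}, and nice
pairs were treated in \cite{Aiz}. Rubio \cite{Rubio} narrowed the problem
to a few families. The general case was announced by Li--Xiao--Yu, and
proofs appear in the revised version of their paper \cite{LXY} and in the
paper of Ge \cite{Ge}. Our purpose is to give a simpler proof of the main
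theorem of \cite{Ge}.

\begin{theorem}[Main theorem]\label{thm:main}
For every algebraic involution $\theta$ of a connected complex reductive
group $G$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The pair $(G,G^\theta,\theta)$ is regular.
\item Let $\widetilde\theta$ be the lift of $\theta$ to the canonical
central cover $\widetilde G=Z(G)^\circ\times G_{\rm der}^{\rm sc}$, and
let $\widetilde H$ be its fixed subgroup. Then
$(\widetilde G,\widetilde H,\widetilde\theta)$ is a Gelfand--Kazhdan
pair. That is, the map $g\mapsto\widetilde\theta(g^{-1})$ fixes all
$\widetilde H$-bi-invariant Schwartz distributions on $\widetilde G$.
\end{enumerate}
\end{theorem}

For the passage from part~(ii) to multiplicity one we refer to
\cite[\S6]{Ge}. Part~(i) is proved in \cite{LXY} for disconnected groups
as well; we do not consider that extension.

\subsection{Invariance under finite components}
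Suppose that $\fg$ is semisimple, and put
\[
 J=\{j\in\Int\fg:j\theta=\theta j\},\qquad L=J^\circ.
\]
Let $\cD$ be the algebra of holomorphic differential operators on $\fp$
with polynomial coefficients. The linear vector fields given by $\fh$
generate a right ideal $\fh\cD$. Invariant operators commute with these
vector fields, so
\[
 \cR=(\cD/\fh\cD)^L=\cD^L/(\fh\cD)^L
\]
is an algebra, on which the finite group $J/L$ acts by automorphisms. It
is the quantum Hamiltonian reduction of $\fp$, studied for instance in
\cite{BLNS}. We deduce Theorem~\ref{thm:main} from the following
statement.

\begin{theorem}\label{thm:components}
The group $J$ acts trivially on $\cR$. Consequently
$\cS^*(\fp)^L=\cS^*(\fp)^J$.
\end{theorem}

This gives the conclusion of \eqref{eq:regularity} without using its
premise. For that reason products and isogenies take only a few lines,
and no assembly argument is needed.

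\subsection{Outline of the argument}
Let $\cA=\C[\fp\oplus\fp]$, let $I$ be the ideal generated by the
coordinates of the bracket $[X_1,X_2]$, and put $\cQ=(\cA/I)^L$. Taking
symbols maps $\cQ$ onto $\gr\cR$, and testing against a Gaussian embeds
$\cS^*(\fp)^L$ in the dual of $\cR$. For all simple pairs other than
EVII, the group $J$ acts trivially on $\cQ$. The ideas in this part are
known. The Gaussian argument is due to \cite[\S2]{Ge} and
\cite[\S3]{LXY}, and the latter also points out its relation to
$\cD/\fh\cD$. Our treatment of classical pairs condenses the trace and
volume-tensor arguments of \cite[\S\S3--4]{Ge} and \cite[\S4]{LXY}; see
also \cite{NP}. For split pairs we reprove a reducedness theorem of
Panyushev \cite{Pan}. These two arguments together cover all nice pairs,
so the estimates for their distinguished nilpotents can be dropped.

The main difficulty is EVII. Both earlier proofs go through its $22$
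nonzero nilpotent orbits and end with calculations on transverse slices
in explicit $E_7$ coordinates. We argue differently. Degenerating $I$, we
find generators of $\cQ$ by a calculation with $3\times3$ matrices. A
Cayley--Hamilton identity then shows that the part of $\cQ$ on which
$J/L$ acts by the sign character has dimension at most one. If the
corresponding part of $\cR$ were nonzero, the even part of $\cR$ would
act on it by a character. Two short computations give different values
for this character on the Casimir operator of $E_6$.

\subsection{Conventions}
Groups and algebras are over $\C$. The space $\cS^*(\fp)$ consists of the
tempered distributions on the real vector space underlying $\fp$. We
freely use that invariants of a reductive group lift through equivariant
surjections. References to \cite{AG} follow the numbering of the arXiv
version. Until Section~\ref{sec:global}, $\fg$ is semisimple.

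\subsection{Organization of the paper}
Section~\ref{sec:lifting} relates $\cQ$, $\cR$, and distributions.
Section~\ref{sec:classical} treats split and classical pairs.
Sections~\ref{sec:EVII} and~\ref{sec:casimir} treat EVII, and
Section~\ref{sec:consequences} proves the two theorems.

\section{Invariant operators and distributions}\label{sec:lifting}

\subsection{The moment quotient}
Filter $\cD$ by total degree, giving degree one to coordinates and to
partial derivatives. A nondegenerate invariant form $B$ on $\fg$,
proportional to the Killing form, identifies $\gr\cD$ with $\cA$.

\begin{lemma}\label{lem:symbols}
There is a $J$-equivariant surjection $\cQ\to\gr\cR$. In particular, if
$J$ acts trivially on $\cQ$, it acts trivially on $\cR$.
\end{lemma}
\begin{proof}
The vector field of $a\in\fh$ has symbol $-B(a,[X_1,X_2])$. Thus
$I\subset\gr(\fh\cD)$, and $\cA/I$ maps onto $\gr(\cD/\fh\cD)$. Now take
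$L$-invariants. Since $J/L$ is finite, $\cR$ and $\gr\cR$ are isomorphic
$J/L$-modules.
\end{proof}

\subsection{Lifting to Schwartz distributions}

\begin{lemma}[Gaussian lifting]\label{lem:gaussian}
If $J$ acts trivially on $\cR$, then $\cS^*(\fp)^L=\cS^*(\fp)^J$.
\end{lemma}
\begin{proof}
Let $J_c$ be a maximal compact subgroup of the reductive group $J$. Then
$J=J_cL$, and $L_c=J_c\cap L$ is Zariski dense in $L$. Take orthonormal
coordinates $z$ for a $J_c$-invariant Hermitian norm on $\fp$, and put
$\varphi=e^{-|z|^2}$. We have
$z^\alpha\partial_z^\beta\varphi=z^\alpha(-\bar z)^\beta\varphi$. Hence
$\cD\varphi$ is the span of the Hermite functions, which is dense in
$\cS(\fp)$. A tempered distribution $T$ is therefore determined by the
functional $D\mapsto T(D\varphi)$ on $\cD$.

Let $T$ be $L$-invariant. For $a\in\fh$, the holomorphic vector field of
$a$ is a complex linear combination of the real vector fields of $a$ and
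$ia$. So the functional vanishes on $\fh\cD$. It is also
$L_c$-invariant, so by averaging it is determined by its restriction to
$\cD^{L_c}=\cD^L$. We obtain a $J_c$-equivariant injection of
$\cS^*(\fp)^L$ into the dual of $\cR$, which proves the lemma.
\end{proof}

\section{Split and classical pairs}\label{sec:classical}

\subsection{Split pairs}
A pair is \emph{split} if $\fp$ contains a Cartan subalgebra $\fa$ of
$\fg$. Examples are AI, CI, BDI with equal blocks, and
$(\fe_7,\mathfrak{sl}_8)$. We use the following results of Kostant and
Rallis \cite{KR}. Every semisimple element of $\fp$ is $L$-conjugate into
$\fa$. The quotient $\fp\sslash L$ has dimension $\dim\fa$, and each
fibre of $\fp\to\fp\sslash L$ is a finite union of orbits. Finally,
$J=LF$ for a finite subgroup $F$ of $\exp(\ad\fa)$.

\begin{proposition}[cf.\ \cite{Pan}]\label{prop:split}
For a split pair, $J$ acts trivially on $\cQ$.
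\end{proposition}
\begin{proof}
Let $Z=\operatorname{Spec}\cA/I$. Let $Z'$ be the open subscheme where
$X_1$ is regular semisimple in $\fg$; it is the preimage of a nonempty
open subset of $\fp\sslash L$ under $(X_1,X_2)\mapsto X_1$. At a point of
$Z'$ we may conjugate $X_1$ into $\fa$. Its centralizer in $\fg$ is then
$\fa$. So $\ad X_1:\fp\to\fh$ has kernel $\fa$, and it is onto because
its transpose is injective. Thus $Z'$ is smooth and contained in
$L(\fa\oplus\fa)$, and $\dim\fp-\dim\fh=\dim\fa$.

Being cut out by $\dim\fh$ equations, $Z$ has no component of dimension
less than $\dim\fp+\dim\fa$. The part of $Z$ lying over an orbit in $\fp$
is the conormal bundle of that orbit. Hence the fibres of
$Z\to\fp\sslash L$ have dimension $\dim\fp$. It follows that $Z$ is a
complete intersection and that all its components dominate
$\fp\sslash L$. So $Z'$ is dense in $Z$. A generically reduced complete
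intersection is reduced, and therefore restriction
$\cQ\to\C[\fa\oplus\fa]$ is injective. Since $F$ fixes $\fa$ pointwise,
it acts trivially on $\cQ$.
\end{proof}

\subsection{Traces and volume tensors}

\begin{proposition}\label{prop:classical}
If $\fg$ is a classical simple Lie algebra, $J$ acts trivially on $\cQ$.
\end{proposition}
\begin{proof}
We may assume that the pair is not split and that $\theta\neq1$. By
Cartan's classification \cite[Chapter~X]{Hel}, it is isomorphic to one of
the following, where $L$ is the image of the group $K$.
\[
\begin{array}{llll}
 \text{Type}&\fg&K&\\ \hline
 \text{AII}&\mathfrak{sl}(W)&\Sp(W)&\\
 \text{AIII}&\mathfrak{sl}(W)&\GL(W_+)\times\GL(W_-)&\\
 \text{DIII}&\mathfrak{so}(W)&\GL(W_+)&W_-=W_+^*\\
 \text{CII}&\mathfrak{sp}(W)&\Sp(W_+)\times\Sp(W_-)&\\
 \text{BDI}&\mathfrak{so}(W)&\SO(W_+)\times\SO(W_-)&\dim W_+>\dim W_->0
\end{array}
\]
In the last four rows $W=W_+\oplus W_-$, and elements of $\fp$
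anticommute with the operator $s$ equal to $\pm1$ on $W_\pm$. Whenever
$W$ carries a form, elements of $\fp$ are self-adjoint (AII) or
skew-adjoint. We show that $\cQ$ is generated by the traces $\tr w$ of
words $w$ in $X_1,X_2$. This suffices, since these traces are invariant
under $\Int\fg$.

Every $K$-invariant in $\cA$ extends to one on $\End(W)^2$. By the first
fundamental theorems \cite{Weyl}, it is a linear combination of complete
contractions of blocks of $X_1$ and $X_2$. In such a contraction indices
are joined in pairs, by duality or by the form. In type BDI they may also
be inserted in a volume tensor, with at most one such tensor for each of
$W_\pm$. Each matrix has two indices, so a contraction consists of closed
cycles and of paths whose two ends lie in volume tensors.

A cycle contributes a linear combination of $\tr w$ and, except in type
AII, $\tr(sw)$. If $w=X_iw'$ is nonempty, then
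\[
 \tr(sw)=-\tr(X_isw')=-\tr(sw'X_i)\equiv-\tr(sw)\pmod I,
\]
so $\tr(sw)\in I$.

Suppose that a volume tensor occurs. Since $\dim W_+\neq\dim W_-$, some
path has both ends in the same volume tensor. This path is a word $w$ of
even length, possibly empty. The adjoint of $w$ is the reversed word,
which equals $w$ modulo $I$. Modulo $I$ we are thus contracting a
symmetric tensor with an alternating one, and the result is zero.
\end{proof}

\section{EVII: the moment quotient}\label{sec:EVII}

\subsection{The Albert algebra}
We recall the standard model; see \cite{FK,SV}. Let $V$ be the
complexified Jordan algebra of Hermitian $3\times3$ octonion matrices,
with trace form $(x,y)$ and determinant $N$. Transposes refer to the
trace form. Let $x^\#$ be the gradient of $N$ at $x$, that is, the
adjugate matrix, and put
\[
 x\times z=(x+z)^\#-x^\#-z^\#,\qquad
 (x\bx y)z=(x\circ y)\circ z+x\circ(y\circ z)-y\circ(x\circ z).
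\]
Then
\begin{equation}\label{eq:box}
 (x\bx y)z=(z\bx y)x,\qquad (x\bx y)^t=y\bx x,\qquad
 \tr(x\bx y)=9(x,y).
\end{equation}
The group $S$ of linear maps preserving $N$ is simply connected of type
$E_6$, and $(gx)^\#=g^{-t}x^\#$ for $g\in S$.

For EVII we have $\fh=\fe_6\oplus\C\,1_V\subset\End V$ and
$\fp=V\oplus V$. The group $L$ is $\C^\times S$, acting by
$g(x,y)=(gx,g^{-t}y)$, and
\begin{equation}\label{eq:bracket}
 [(x_1,y_1),(x_2,y_2)]=2(x_1\bx y_2-x_2\bx y_1).
\end{equation}
We scale $B$ so that it pairs the two copies of $V$ by the trace form.
Then $B(a,2x\bx y)=(ax,y)$ for $a\in\fh$.

The formulas $\tau(x,y)=(y,x)$ and $\tau(a)=-a^t$ define an automorphism
of $\fe_7$, necessarily inner, so $\tau\in J$. Any element of $J$ sends
the central element $1_V$ of $\fh$ to $\pm1_V$. The centralizer of $1_V$
in $\Int\fg$ is the centralizer of a torus, hence is connected and equals
$L$. Therefore $J=L\cup L\tau$. Superscripts $\pm$ will denote the
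eigenspaces of $\tau$, called even and odd.

Put $\chi_{x,y}(t)=t^3-(x,y)t^2+(x^\#,y^\#)t-N(x)N(y)$. We need the
identities
\begin{gather}
 x^\#\times y=(x,y)x-(x\bx y)x,\qquad
 2(x^\#,y^\#)=(x,y)^2-((x\bx y)x,y),\label{eq:quartic}\\
 (x\bx y)y^\#=N(y)x,\label{eq:cramer}\\
 \chi_{x,y}(x\bx y)\,x=0,\qquad \chi_{x,y}(x\bx y)\,y^\#=0.\label{eq:CH}
\end{gather}
A generic pair is $L$-conjugate to a pair of diagonal matrices, so it is
enough to take $x=\diag(\xi_i)$ and $y=\diag(\eta_i)$. Then $x\bx y$
multiplies diagonal matrices by $\diag(\xi_i\eta_i)$, we have
$\chi_{x,y}(t)=\prod(t-\xi_i\eta_i)$, and the identities are immediate.

Let $M\simeq\Spin_8$ be the subgroup of $S$ fixing all diagonal matrices.
It acts on the three off-diagonal entries by its three $8$-dimensional
representations. Let $T_0$ be the torus of maps $x\mapsto dxd$ with $d$
diagonal and $\det d=1$. Let $U$ be generated by the maps
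$x\mapsto nxn^*$, where $n$ is a lower triangular elementary matrix. Then
$MT_0U$ and $MT_0U^t$ are opposite parabolic subgroups of $S$. By
Gaussian elimination, a generic $x$ is $U$-conjugate to a diagonal matrix
\cite[\S VI.3]{FK}. The functions $x_{11}$ and $y_{33}$ on $\fp$ are
$MU$-invariant.

Choose a Borel subgroup of $S$ containing $T_0U$, and let $\gamma_i$ be
the $\fh$-weight of the function $x_{ii}$. For the form dual to $B$ we
have $(\gamma_i,\gamma_j)=2\delta_{ij}$, and the $\gamma_i$ are
orthogonal to the weights of $M$. The weights of the other coordinates of
$x$ and the roots of $U$ are, respectively,
\begin{equation}\label{eq:weights}
 \tfrac12(\gamma_i+\gamma_j)+\sigma
 \quad\text{and}\quad
 \tfrac12(\gamma_i-\gamma_j)+\sigma\qquad(i<j),
\end{equation}
where $\sigma$ runs over the eight weights of $M$ on the $(i,j)$ entry.

\subsection{Triangular invariants}
Consider the two lists of $S$-covariants
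\[
 \mathbf a=\{x,\ y^\#,\ x^\#\times y\},\qquad
 \mathbf b=\{y,\ x^\#,\ y^\#\times x\}.
\]
Those in $\mathbf a$ transform like $x$, and those in $\mathbf b$ like
$y$.

\begin{lemma}\label{lem:triangular}
The algebra $\C[x,y]^{MU}$ is generated by the ten functions
\[
 N(x),\quad N(y),\quad (x,y),\quad (x^\#,y^\#),\qquad
 a_{11}\ \ (a\in\mathbf a),\qquad b_{33}\ \ (b\in\mathbf b).
\]
The same holds for $MU^t$, with the indices $11$ and $33$ interchanged.
\end{lemma}
\begin{proof}
We first recall why the $M$-invariants of three octonions $c_1,c_2,c_3$
form a polynomial ring on their norms $n_i$ and
$t=\operatorname{Re}(c_1c_2c_3)$. The compact form of $M$ is transitive
on $S^7\times S^7$, with stabilizer $G_2$, and $G_2$ is transitive on the
unit imaginary octonions. So an invariant is determined by its values on
the triples $(r_1,r_2,\alpha+\beta\mathbf i)$. There it is even in
$\beta$. The centre of $M$ changes the signs of any two entries, so the
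restriction is a polynomial in
$r_1^2,r_2^2,\alpha^2,\beta^2,r_1r_2\alpha$. Hence the invariant is a
polynomial in the algebraically independent functions $n_1,n_2,n_3,t$,
divided by a monomial in $n_1,n_2$. By cyclic symmetry, no $n_i$ occurs
in its reduced denominator.

Put $\eta_i=y_{ii}$ and $\zeta_i=(y^\#)_{ii}$. If the $c_i$ are the
off-diagonal entries of $y$, then $\zeta_i=\eta_j\eta_k-n_i$ for
$\{i,j,k\}=\{1,2,3\}$, and
$N(y)=\eta_1\eta_2\eta_3-\sum\eta_in_i+2t$. Thus the $M$-invariants on
the subspace $\Sigma=\{x=\diag(\xi_1,\xi_2,\xi_3)\}$ of $\fp$ form a
polynomial ring on the ten variables $\xi_i,\eta_i,\zeta_i,N(y)$. Apart
from $N(y)$, our functions restrict to $\Sigma$ as follows:
\[
\begin{aligned}
 x_{11}&=\xi_1,&(x^\#)_{33}&=\xi_1\xi_2,&N(x)&=\xi_1\xi_2\xi_3,\\
 y_{33}&=\eta_3,&(x^\#\times y)_{11}&=\xi_1\xi_2\eta_2+\xi_1\xi_3\eta_3,
   &(x,y)&=\xi_1\eta_1+\xi_2\eta_2+\xi_3\eta_3,\\
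 (y^\#)_{11}&=\zeta_1,&(y^\#\times x)_{33}&=\xi_1\zeta_2+\xi_2\zeta_1,
   &(x^\#,y^\#)&=\xi_1\xi_2\zeta_3+\xi_1\xi_3\zeta_2+\xi_2\xi_3\zeta_1.
\end{aligned}
\]
Reading each row from left to right, we can solve for all
$\xi_i,\eta_i,\zeta_i$, dividing only by $\xi_1$ and $\xi_1\xi_2$. So the
ten functions are algebraically independent. Since $U\Sigma$ is dense,
every $MU$-invariant is a polynomial in them divided by a monomial in
$x_{11}$ and $(x^\#)_{33}$.

Let $w\in S$ reverse the order of the rows and columns. It normalizes $M$
and conjugates $U$ to $U^t$. The map $(x,y)\mapsto(wy,wx)$ therefore
normalizes $MU$, and it permutes the ten functions. Hence the reduced
denominator is also a monomial in $y_{33}$ and $(y^\#)_{11}$, so it is
constant. Conjugation by $w$ gives the statement for $MU^t$.
\end{proof}

A $U$-invariant polynomial in $x$ alone is determined by its values on
diagonal matrices, so it is $M$-invariant. The same is true for $y$.
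Setting one variable equal to zero in the lemma gives
\begin{equation}\label{eq:schmid}
 \C[x]^U=\C[x_{11},(x^\#)_{33},N(x)],\qquad
 \C[y]^U=\C[y_{33},(y^\#)_{11},N(y)].
\end{equation}
This is the Hua--Kostant--Schmid decomposition $\C[x]=\bigoplus P_m$.
Here $m_1\geq m_2\geq m_3\geq0$, and $P_m$ is irreducible with highest
weight $\sum m_i\gamma_i$ and highest weight vector
\[
 p_m=x_{11}^{m_1-m_2}\,(x^\#)_{33}^{m_2-m_3}\,N(x)^{m_3}.
\]

\subsection{The degenerate moment ideal}
Fix an orthonormal basis $(e_i)$ of $V$. Write $x^i,y^i$ for the
coordinates on $\fp$ and $\partial_i,\partial_i'$ for the corresponding
derivatives. An element $a\in\fh$ acts on functions by $a^x+a^y$, where
\[
 a^x=-\sum a_{ij}x^j\partial_i,\qquad a^y=\sum a_{kl}y^k\partial'_l.
\]
For a $B$-orthonormal basis $(a_\alpha)$ of $\fh$, put
\[
 c_{ijkl}=\sum_\alpha(a_\alpha)_{ij}(a_\alpha)_{kl}
         =2\bigl((e_j\bx e_i)e_l,e_k\bigr).
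\]
By \eqref{eq:box}, this tensor is symmetric in $i,k$ and in $j,l$, and
contracting one of $i,k$ with one of $j,l$ gives $18$ times the identity.
With $E=\sum x^i\partial_i$, we get
\begin{equation}\label{eq:casimirs}
\begin{aligned}
 \Omega&:=\sum a_\alpha^xa_\alpha^x
   =\sum c_{ijkl}\,x^jx^l\partial_i\partial_k+18E,\\
 \Theta&:=\sum a_\alpha^xa_\alpha^y
   =-\sum c_{ijkl}\,x^jy^k\partial_i\partial'_l
   =-2\sum(x\bx y)_{il}\,\partial_i\partial'_l.
\end{aligned}
\end{equation}
The next proof is a Casimir argument in the manner of Kostant.

\begin{lemma}\label{lem:cartan}
Let $\cB$ be the quotient of $\C[x,y]$ by the ideal of the entries of
$x\bx y$. Then $\cB^U$ is generated by the six functions in
\eqref{eq:schmid}.
\end{lemma}
\begin{proof}
Let $P\subset\C[x]$ and $P'\subset\C[y]$ be irreducible $L$-submodules.
By \eqref{eq:schmid}, their highest weights $\lambda$ and $\lambda'$ are
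combinations of the $\gamma_i$ with nonnegative and nonpositive
coefficients, respectively. On a constituent of $P\otimes P'$ of highest
weight $\kappa$, the operator $\Theta$ is the scalar
\[
 (\lambda,\lambda')-\tfrac12\bigl(|\lambda+\lambda'+\rho|^2
                                  -|\kappa+\rho|^2\bigr),
\]
where $\rho$ is half the sum of the positive roots. Since
$(\lambda,\lambda')\leq0$, this is negative whenever
$\kappa\neq\lambda+\lambda'$. By \eqref{eq:casimirs}, the image of
$\Theta$ vanishes in $\cB$. Only the Cartan product of $P$ and $P'$ can
therefore survive. Its $U$-invariants form an irreducible $MT_0$-module
containing the product of the two highest weight vectors. That product is
fixed by $M$, so it spans this module.
\end{proof}

\subsection{Generators of the moment quotient}
Write $X_i=(x_i,y_i)$, and for the rest of this section regroup the
variables as
\[
 x=x_1,\qquad y=y_2,\qquad u=x_2,\qquad v=y_1.
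\]
By \eqref{eq:bracket}, $I$ is generated by the entries of
$x\bx y-u\bx v$. Put $\mathbf a'=\{u,v^\#\}$ and
$\mathbf b'=\{v,u^\#\}$.

\begin{proposition}\label{prop:generators}
The algebra $(\cA/I)^S$ is generated by the six invariants
\begin{equation}\label{eq:six}
 N(x),\quad N(y),\quad (x,y),\quad (x^\#,y^\#),\quad N(u),\quad N(v)
\end{equation}
and the twelve pairings $(a,b')$ and $(a',b)$, where $a\in\mathbf a$,
$b\in\mathbf b$, $a'\in\mathbf a'$, $b'\in\mathbf b'$.
\end{proposition}
\begin{proof}
Form $\cB$ in the variables $u,v$. We first show that these functions
generate $(\C[x,y]\otimes\cB)^S$, by the method of leading terms
(cf.\ \cite{Popov}). Grade $\cB$ by the cocharacter of $T_0$ for which
the entry $u_{ij}$ has weight $4-i-j$ and $v_{ij}$ has weight $i+j-4$.
Root vectors of $U$ raise this weight and those of $U^t$ lower it.

Let $f\neq0$ be invariant, and let $f_n$ be its component of highest
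weight $n$ in the factor $\cB$. It is invariant under $MT_0$. Consider
the equation $(e\otimes1+1\otimes e)f=0$ for a root vector $e$. If $e$
belongs to $U$, the terms of weight greater than $n$ give, at the top,
$(1\otimes e)f_n=0$. If $e$ belongs to $U^t$, the terms of weight $n$
give $(e\otimes1)f_n=0$. Since $M$ acts trivially on $\cB^U$, we conclude
that
\[
 f_n\in\bigl(\C[x,y]^{MU^t}\otimes\cB^U\bigr)^{T_0}.
\]
By Lemmas~\ref{lem:triangular} and~\ref{lem:cartan}, $f_n$ is a
polynomial in \eqref{eq:six} and the functions $a_{33}$, $b'_{33}$,
$a'_{11}$, $b_{11}$. These have $T_0$-weights $\gamma_3$, $-\gamma_3$,
$\gamma_1$, $-\gamma_1$, and $\gamma_1,\gamma_3$ are independent on
$T_0$. So $f_n$ is a polynomial in \eqref{eq:six} and the products
$a_{33}b'_{33}$ and $a'_{11}b_{11}$. In particular $n\geq0$. These
products are the highest components of $(a,b')$ and $(a',b)$.
Subtracting from $f$ the corresponding polynomial in the proposed
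generators thus lowers $n$, and the process terminates.

Now let $f\in\cA^S$ be homogeneous of degree $d$ in $(u,v)$. By what we
have shown, $f$ differs from a polynomial in the generators by an
invariant $\sum(u\bx v)_{ij}\,g_{ij}$, with each $g_{ij}$ of degree $d-2$
in $(u,v)$. Modulo $I$ we may replace $u\bx v$ by $x\bx y$ and then
project to the $S$-invariants. The result has degree $d-2$ in $(u,v)$,
and induction on $d$ completes the proof.
\end{proof}

\subsection{The odd part}

\begin{proposition}\label{prop:odd}
The space $\cQ^-$ is spanned by $\delta=N(x_1)N(y_2)-N(x_2)N(y_1)$.
\end{proposition}
\begin{proof}
We calculate in $\cA/I$, and write $A=x\bx y=u\bx v$. Put
\[
 q_{ij}=(x_i,y_j),\qquad r_{ijkl}=((x_i\bx y_j)x_k,y_l),\qquad
 N(x_1+tx_2)=\sum_{i=0}^3N_it^i,\qquad N_i'=\tau N_i.
\]

\emph{Step 1: $\cQ$ is generated by the $q_{ij}$, the $r_{ijkl}$, and the
products $N_iN'_j$.}
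Among the generators of Proposition~\ref{prop:generators}, those of
degree two are of the form $q_{ij}$, and those of degree three are the
$N_i$ and $N_i'$. Those of degree four are polynomials in the $q_{ij}$
and $r_{ijkl}$, by \eqref{eq:quartic}. The remaining two have degree five
and are redundant. Indeed, $A^tu^\#=N(u)v$ and $Av^\#=N(v)u$ by
\eqref{eq:cramer}, so \eqref{eq:quartic} gives
\[
\begin{aligned}
 (x^\#\times y,u^\#)&=(x,y)(x,u^\#)-N(u)(x,v),\\
 (v^\#,y^\#\times x)&=(x,y)(v^\#,y)-N(v)(u,y).
\end{aligned}
\]
The scalars in $L$ fix $q_{ij}$ and $r_{ijkl}$, and act on $N_i$ and
$N'_j$ with opposite nonzero weights. This proves the claim.

\emph{Step 2: $\cQ$ is generated by $\delta$ and even elements.}
Taking the trace of $A$ gives $q_{12}=q_{21}$. The function $r_{ijkl}$ is
symmetric in $i,k$ and in $j,l$ by \eqref{eq:box}, and in $i,j$ by the
definition of $I$. Hence it is symmetric in all four indices. Since
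$\tau q_{ij}=q_{ji}$ and $\tau r_{ijkl}=r_{jilk}$, these generators are
even.

The group $\SL_2$ acts linearly on the pair $(X_1,X_2)$, preserving $I$
and commuting with $J$. The odd elements $N_iN'_j-N_jN'_i$ span a
quotient of
\[
 \Lambda^2(\Sym^3\C^2)=\Sym^4\C^2\oplus\C.
\]
An extreme weight vector of the first summand maps to
\[
 N_0N_1'-N_1N_0'=N(x)(v^\#,y)-N(v)(u,x^\#)
 =(v^\#,A^tx^\#)-(Av^\#,x^\#)=0,
\]
again by \eqref{eq:cramer}. So that summand maps to zero. The invariant
form on $\Sym^3\C^2$ pairs its two extreme weight vectors nontrivially.
Hence the image of the second summand is spanned by
$N_0N_3'-N_3N_0'=\delta$. This proves the claim and shows that $\delta$
is $\SL_2$-invariant.

\emph{Step 3: the generators in Step~1 annihilate $\delta$.}
By \eqref{eq:quartic} and the symmetry of $q$ and $r$, the polynomials
$\chi_{u,v}$ and $\chi_{x,y}$ differ only in their constant terms, so
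$\chi_{u,v}-\chi_{x,y}=\delta$. Let $a$ be one of $x$, $Ax$, $y^\#$. By
\eqref{eq:CH}, applied to the pairs $(x,y)$ and $(v,u)$, we have
$\chi_{x,y}(A)a=0$ and $\chi_{u,v}(A^t)v=0$. Therefore
\[
 \delta\cdot(a,v)=(\chi_{u,v}(A)a,v)=(a,\chi_{u,v}(A^t)v)=0.
\]
Thus $\delta$ is annihilated by $q_{11}$, $r_{1211}$, and $N_2'$. Its
annihilator is $\SL_2$-stable. The $q_{ij}$, the $r_{ijkl}$, and the
$N'_j$ are the images of weight bases of the irreducible modules
$\Sym^2\C^2$, $\Sym^4\C^2$, and $\Sym^3\C^2$. So all of them annihilate
$\delta$.

Step~2 gives $\cQ^-\subset\cQ\delta$, and Step~3 gives
$\cQ\delta=\C\delta$.
\end{proof}

\section{EVII: two values of the Casimir operator}\label{sec:casimir}

From now on $(x,y)$ again denotes the variable in $\fp$. The Capelli
operator $C=N(x)N(\partial)$ belongs to $\cD^L$, and the symbol of
$C-\tau C$ is $\delta$. By Lemma~\ref{lem:symbols} and
Proposition~\ref{prop:odd},
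\begin{equation}\label{eq:line}
 \cR^-=\C\,(C-\tau C).
\end{equation}
Since $1_V=\mathbf 1\bx\mathbf 1$ for the identity matrix $\mathbf 1$, we
have $B(1_V,1_V)=3/2$. The Casimir operator of $\fe_6$ in the variable
$x$ is therefore
\[
 \Omega_0=\Omega-\tfrac23E^2.
\]

\subsection{The quintic relation}
The operator $C$ does not come from the centre of the enveloping algebra
$\mathcal U(\fh)$, because $E_6$ has no invariant of degree three
\cite{HU}. We use the invariant of degree five instead.

\begin{lemma}\label{lem:quintic}
In $\cR$, the classes of $E$, $\Omega$, and $\Omega_0$ are even, and
\[
 (\Omega_0+36)(C-\tau C)=0.
\]
\end{lemma}
\begin{proof}
Let $z$ be central in $\mathcal U(\fh)$, and let $\check z$ be its image
under the anti-automorphism extending $a\mapsto-a$. Repeated use of
$a^xD\equiv-a^yD$ gives $z^x\equiv\check z^y$ modulo $\fh\cD$. The
submodule $\tau P_m\subset\C[y]$ has lowest weight $-\sum m_i\gamma_i$,
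so it is dual to $P_m$. On it, both $\check z^y$ and $\tau(z^x)$ act by
the eigenvalue of $z$ on $P_m$. Hence $\check z^y=\tau(z^x)$, and the
class of $z^x$ is even. This applies to $E$, $\Omega$, and $\Omega_0$.

Put $(l_1,l_2,l_3)=(m_1+8,m_2+4,m_3)$. The Cayley--Capelli identity for
the Albert algebra \cite[\S VII.1]{FK} states that
\[
 Cp_m=l_1l_2l_3\,p_m.
\]
Let $\bar l$ be the mean of the $l_i$, and put $\nu_i=l_i-\bar l$ and
$s_k=\sum\nu_i^k$. By \eqref{eq:weights},
$\rho=4(\gamma_1-\gamma_3)+\rho_M$, where $\rho_M$ is half the sum of the
positive roots of $M$. So $P_m$ has infinitesimal character
$\Lambda=\sum\nu_i\gamma_i+\rho_M$ as an $\fe_6$-module. On $P_m$ we
therefore have
\[
 E=3\bar l-12,\qquad
 \Omega_0=|\Lambda|^2-|\rho|^2=2s_2-64,\qquad
 C=\tfrac13s_3-\tfrac12\bar l s_2+\bar l^{\,3}.
\]
In particular $s_3$ is the eigenvalue of $3C+f(E,\Omega_0)$, for a
polynomial $f$ independent of $m$.

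By Harish-Chandra's isomorphism, some central $z\in\mathcal U(\fe_6)$
has eigenvalue $\sum_\mu(\mu,\Lambda)^5$, where $\mu$ runs over the $27$
weights of the coordinates of $x$. In the usual coordinates
$\rho_M=(3,2,1,0)$. Its products with the weights of the vector
representation are $0,0,\pm1,\pm2,\pm3$, and by triality the same holds
for the two spin representations. By \eqref{eq:weights}, the $27$ numbers
$(\mu,\Lambda)$ are thus $2\nu_i$ and $k-\nu_i$, with $k$ running over
these eight values. We have $\sum k^2=28$, and $s_1=0$ implies
$s_5=\frac56s_2s_3$. Hence
\[
 \sum_\mu(\mu,\Lambda)^5=32s_5-8s_5-10\cdot28\,s_3=20(s_2-14)s_3.
\]
A differential operator is determined by its action on polynomials, so
\[
 z^x=10\,(\Omega_0+36)\bigl(3C+f(E,\Omega_0)\bigr).
\]
The odd part of this identity in $\cR$ is the required relation.
\end{proof}

\subsection{A double commutator}

\begin{proposition}\label{prop:EVII}
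For EVII, the group $J$ acts trivially on $\cR$.
\end{proposition}
\begin{proof}
Suppose that $\cR^-\neq0$. By \eqref{eq:line}, left multiplication on
$\cR^-$ defines an algebra homomorphism $\varepsilon:\cR^+\to\C$.
Lemma~\ref{lem:quintic} gives $\varepsilon(\Omega_0)=-36$.

The operators $q=\sum x^iy^i$ and $\Delta=\sum\partial_i\partial'_i$ are
invariant and even, and $[\Delta,q]=E+\tau E+27$. Since $\varepsilon$
vanishes on commutators, $\varepsilon(E)=-27/2$. Next, by
\eqref{eq:casimirs} and the Leibniz rule,
\begin{align*}
 [\Omega,q]&=2\sum c_{ijkl}\,x^jx^ly^k\partial_i+18q,\\
 [\Delta,x^jx^ly^k]&=x^jx^l\partial_k
   +\bigl(x^jy^k\partial'_l+x^ly^k\partial'_j\bigr)
   +\bigl(\delta_{kl}x^j+\delta_{jk}x^l\bigr).
\end{align*}
Substitute the second formula into the commutator of $\Delta$ with the
first. Its three terms contribute $2(\Omega-18E)$, $-4\Theta$, and $72E$.
Thus
\[
 [\Delta,[\Omega,q]]=2\Omega-4\Theta+36E+18[\Delta,q].
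\]
The operator $\Omega+\Theta=\sum(a^x_\alpha+a^y_\alpha)a^x_\alpha$ lies
in $\fh\cD$, so $\Theta=-\Omega$ in $\cR$. Applying $\varepsilon$ gives
$6\varepsilon(\Omega)+36\varepsilon(E)=0$. Therefore
$\varepsilon(\Omega)=81$, and
\[
 \varepsilon(\Omega_0)=81-\frac23\Bigl(\frac{27}2\Bigr)^2=-\frac{81}2.
\]
This contradicts $\varepsilon(\Omega_0)=-36$. Hence $\cR^-=0$.
\end{proof}

\section{Regularity and the Gelfand--Kazhdan property}
\label{sec:consequences}

We use Steinberg's theorem \cite[Theorem~8.1]{St}: the fixed group of a
semisimple automorphism of a simply connected semisimple group is
connected and reductive.

\subsection{Reduction to irreducible factors}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
By Lemma~\ref{lem:gaussian}, only the assertion about $\cR$ needs proof.
It is clear when $J=L$. For a direct sum of pairs, $J$ is the product of
the groups attached to the summands, and $\cR$ is the tensor product of
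their algebras. If $\fg$ is the sum of two simple ideals exchanged by
$\theta$, then $J$ is isomorphic to the adjoint group of either ideal and
is connected. So we may assume that $\fg$ is simple and $\theta\neq1$.

Lemma~\ref{lem:symbols} and Propositions~\ref{prop:split},
\ref{prop:classical}, and~\ref{prop:EVII} cover the classical algebras
and the pairs $(\fe_7,\mathfrak{sl}_8)$ and $(\fe_7,\fe_6\oplus\C)$. In
the remaining cases $J=L$. This is Rubio's observation that these pairs
are pleasant \cite{Rubio}, and we include the argument.

In types $G_2$, $F_4$, $E_6$, and $E_8$, the centre of the simply
connected group has order $1$ or $3$. Lift $j\in J$ to an element $g$ of
that group. Then $z=g^{-1}\theta(g)$ is central and $\theta(z)=z^{-1}$.
Hence $\theta(gz^{-1})=gz^2=gz^{-1}$, and Steinberg's theorem gives
$j\in L$.

The last pair is $(\fe_7,\mathfrak{so}_{12}\oplus\mathfrak{sl}_2)$, where
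$\fp$ is the tensor product of a half-spin representation and $\C^2$.
Outer automorphisms of $\fh$ exchange the two half-spin representations,
so any $j\in J$ acts on $\fh$ by an inner automorphism. After multiplying
by an element of $L$, we may assume that $j$ fixes $\fh$ pointwise. Then
$j$ centralizes a maximal torus of $L$. This torus is maximal in
$\Int\fg$, so it contains $j$.
\end{proof}

\subsection{Global regularity}\label{sec:global}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $\fg'=\fh'\oplus\fp'$ be the derived algebra of $\fg$, and form $J$
and $L$ for $\fg'$. We have $\fp=\mathfrak z^-\oplus\fp'$ with
$\mathfrak z^-$ central. As $G$ is connected, it fixes $\mathfrak z^-$
pointwise and acts on $\fg'$ by inner automorphisms. If $X\in\fp'$
commutes with $\fh'$, then $[X,\fp']\subset\fh'$ is orthogonal to $\fh'$
for the Killing form. So $X$ is central in $\fg'$ and is zero. Thus
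$\fp^H=\mathfrak z^-$ and $\bar\fp=\fp'$.

The group $H^\circ$ maps onto $L$, and every admissible $g$ acts on
$\fg'$ by an element of $J$. Theorem~\ref{thm:components} gives
\[
 \cS^*(\bar\fp)^H\subset\cS^*(\fp')^L=\cS^*(\fp')^J
 \subset\cS^*(\bar\fp)^{\Ad g},
\]
which proves \eqref{eq:regularity}.
\end{proof}

\subsection{Gelfand--Kazhdan consequence}
This step is the same as in \cite[\S6]{Ge}, where it is credited to
Li--Xiao--Yu. A symmetric pair is \emph{good} if
$g\mapsto\theta(g^{-1})$ preserves every closed double coset of $H$. Its
\emph{descendants} are the pairs $(G_x,H_x,\theta|_{G_x})$ formed by the
centralizers of the semisimple elements $x=g\theta(g^{-1})$, for $HgH$
closed \cite[\S7.2]{AG}. A complex pair with $G/H$ connected is good
\cite[Corollary~7.1.7]{AG}. A good pair whose descendants are all regular
is a Gelfand--Kazhdan pair \cite[Theorem~7.4.5]{AG}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
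The group $\widetilde G$ is connected, so the pair is good. The
centralizer of a semisimple element $(z,s)\in\widetilde G$ is
$Z(G)^\circ\times(G^{\rm sc}_{\rm der})_s$, which is connected and
reductive by Steinberg's theorem. By part~(i), all descendants are
regular, and the assertion follows.
\end{proof}

\end{document}
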